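\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Geometric categorical $\slt$ actions are strong]
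{A short proof that geometric categorical $\slt$ actions are strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis, Kamnitzer and Licata proved that a geometric categorical $\slt$ action
induces a strong one, and classified the resulting nil affine Hecke structures.
We give a short proof of both statements. The nil affine Hecke relations come
from a three-term recursion for degree two endomorphisms of the identity
kernels. They hold exactly from the start, with no intermediate stage modulo
transient maps. The proof also shows that the theorem does not need the support
condition in the definition of a geometric action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Categorical actions of $\slt$}

A finite-dimensional representation of $\slt$ is a string of weight spaces
joined by operators $E$ and $F$ whose commutator is the scalar $\lambda$ in
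weight $\lambda$. In a categorical action the weight spaces become categories,
the operators become functors $\E$ and $\F$, and the commutator relation becomes
an isomorphism. Following Chuang and Rouquier \cite{CR}, one asks that this
isomorphism be built from natural transformations $X$ of $\E$ and $T$ of $\E\E$
which obey Hecke relations. The graded version of this structure, with the nil
affine Hecke relations of \cite{La,R}, is called a \emph{strong} action.

On derived categories of coherent sheaves it is hard to write down $X$ and $T$.
Cautis, Kamnitzer and Licata \cite{CKL} therefore defined \emph{geometric}
actions. These consist of varieties $Y(\lambda)$, kernels $\sE^{(r)}$ and
$\sF^{(r)}$ which satisfy the $\slt$ relations on cohomology sheaves, and a
deformation of each $Y(\lambda)$. Their main theorem says that every geometric
action is strong, and describes all the possible $X$ and $T$. It applies, for
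instance, to cotangent bundles of Grassmannians. In this paper we reprove that
theorem (Theorem \ref{th:main}) directly from the axioms.

\subsection{Outline of the proof}

The deformation of $Y(\mu)$ gives a degree two endomorphism $\theta$ of the
identity kernel. Placed between the factors of $\sE*\sE$, which is a sum of two
shifts of $\sE^{(2)}$, it becomes a $2\times2$ matrix, and so it has a trace. We
find endomorphisms $\vartheta(\mu)$ of the identity kernels such that
\begin{equation}\label{eq:rec}
\Tr\vartheta(\mu)=\vartheta(\mu-2)+\vartheta(\mu+2),
\end{equation}
and we put $X(\lambda)=\vartheta(\lambda-1)-\vartheta(\lambda+1)$. The relation
between $X$ and $T$ is then an identity of $2\times2$ matrices. The model for
\eqref{eq:rec} is the relation $\omega_k+s_k\omega_k=\omega_{k-1}+\omega_{k+1}$
among fundamental weights in type $A$. We solve \eqref{eq:rec} outwards from the
middle weight. At each step a single scalar has to be computed, and this is done
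in Lemma \ref{lem:three}.

The second simplification concerns the commutator of $\sE$ and $\sF$. If the
powers of $\theta$ failed to split it, then $\theta$ would satisfy a monic
equation of small degree on $\sE$. This would force a nonzero divided power to
vanish (Proposition \ref{prop:FE}). No information about supports is needed.

\subsection{Relation to earlier proofs}

The proof in \cite{CKL} splits the commutator by counting summands in the
cohomology of $\sF*\sE*\sE$, with the help of the support condition. It then
constructs $X$ modulo the so-called transient maps, by an induction which
involves four consecutive $\sE$'s, and corrects $X$ in a second induction.
Cautis \cite{C} later treated simply laced Kac--Moody algebras, without assuming
that divided powers exist. He takes the splitting of the commutator, and the way
$\theta$ acts on it, as axioms. He too first obtains the relations modulo
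transient maps, and then corrects them in the case of $\mathfrak{sl}_n$. Lemma
\ref{lem:three} and the exact recursion \eqref{eq:rec} replace both of these
stages.

We quote no result from these papers, but several ideas come from them. From
\cite{CKL} we take the class $\theta$ (which goes back to Huybrechts and Thomas
\cite{HT}), the use of $2\times2$ matrices and their traces, and the idea of
comparing adjacent weights on the cohomology of $\sE*\sE*\sE$. Modulo transient
maps, the expression of $X$ as a difference is \cite[Corollary 5.12]{CKL}, and
\cite{C} also defines $X$ from rescaled $\theta$'s. Proposition \ref{prop:EE}
follows the induction of \cite[Proposition 4.2]{CKL}, with bounds on degrees in
place of a count of summands. Proposition \ref{prop:End} merges three adjunction
calculations of \cite{CKL}. In Proposition \ref{prop:iso} we recognize a map as
the inclusion of a summand because it lies in a one-dimensional space, as is
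done in \cite[Section 3]{C}; see also \cite{CL}.

\section{Definitions and the main theorem}

Fix a field $\kk$. Our categories have a shift $\la1\ra$, and we write
$\End^d(A)=\Hom(A,A\la d\ra)$. A Laurent polynomial in $q$ with nonnegative
coefficients acts on objects by direct sums, with $q=\la1\ra$. Let
$[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and define $[n]!$ and $\qbin{n}{k}$ as
usual. Thus $[n]A=A\otimes H^\star(\mathbb{P}^{n-1})$ and
$\qbin{n}{k}A=A\otimes H^\star(\mathbb{G}(k,n))$, where the cohomology is
centred in degree zero. The symbol $\one_\lambda$ is the identity functor, or
kernel, in weight $\lambda$, and we insert it into a product to indicate a
weight. Identity morphisms are written $I$.

\subsection{Strong categorical $\slt$ actions}

A \textbf{strong action} has graded, $\kk$-linear, additive, idempotent complete
categories $\D(-N),\dots,\D(N)$ and graded additive functors
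\[
\E^{(r)}(\lambda):\D(\lambda-r)\to\D(\lambda+r),\qquad
\F^{(r)}(\lambda):\D(\lambda+r)\to\D(\lambda-r)
\]
for $r\ge0$. These are identities for $r=0$, and the superscript is dropped for
$r=1$. It also has morphisms $\eta,\varepsilon,\iota,\pi$ as below, together
with $X(\lambda)\in\End^2(\E(\lambda))$ and
$T(\lambda)\in\End^{-2}(\E\one_\lambda\E)$. The axioms are as follows.

\begin{enumerate}
\item[(S1)] Hom spaces in $\D(\lambda)$ are finite dimensional.
\item[(S2)] The $\eta$'s and $\varepsilon$'s are units and counits making
$\F^{(r)}(\lambda)\la r\lambda\ra$ right adjoint, and
$\F^{(r)}(\lambda)\la-r\lambda\ra$ left adjoint, to $\E^{(r)}(\lambda)$.
\item[(S3)] $\E^{(a)}\E^{(b)}\cong\qbin{a+b}{a}\E^{(a+b)}$. The maps
$\iota:\E^{(r+1)}\la r\ra\to\E\E^{(r)}$ and
$\pi:\E\E^{(r)}\to\E^{(r+1)}\la-r\ra$ give isomorphisms
\begin{align*}
\textstyle\bigoplus_{j=0}^r(X^jI)\circ\iota&:[r+1]\E^{(r+1)}\to\E\E^{(r)},\\
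\textstyle\bigoplus_{j=0}^r\pi\circ(X^jI)&:\E\E^{(r)}\to[r+1]\E^{(r+1)},
\end{align*}
and likewise for $\E^{(r)}\E$ with $IX^j$.
\item[(S4)] For $n\ge0$ the maps
\begin{align*}
\textstyle\sigma+\sum_{j<n}(IX^j)\circ\eta&:
\E\F\one_{-n}\oplus[n]\one_{-n}\to\F\E\one_{-n},\\
\textstyle\sigma'+\sum_{j<n}(X^jI)\circ\eta&:
\F\E\one_{n}\oplus[n]\one_{n}\to\E\F\one_{n}
\end{align*}
are isomorphisms. Here $\sigma=(II\varepsilon)\circ(ITI)\circ(\eta II)$ and
$\sigma'=(\varepsilon II)\circ(ITI)\circ(II\eta)$.
\item[(S5)] The nil affine Hecke relations hold:
\begin{enumerate}
\item[(a)] $T^2=0$;
\item[(b)] $(TI)\circ(IT)\circ(TI)=(IT)\circ(TI)\circ(IT)$;
\item[(c)] $(XI)\circ T-T\circ(IX)=I=T\circ(XI)-(IX)\circ T$.
\end{enumerate}
\item[(S6)] $\End^d(\E^{(r)}(\lambda))$ is zero for $d<0$ and is $\kk\cdot I$
for $d=0$.
\end{enumerate}

\subsection{Geometric categorical $\slt$ actions}

Varieties carry $\kk^\times$-actions, and $D(Y)$ is the bounded derived category
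of equivariant coherent sheaves. We write $\{1\}$ for the equivariant twist and
put $\la1\ra=[1]\{-1\}$. Fourier--Mukai kernels have support proper over both
factors. We abbreviate the convolution $A*B$ to $AB$, and
$\one_\lambda=\sO_\Delta$. As in \cite{CKL}, morphisms and adjunctions between
Fourier--Mukai functors are always taken at the level of kernels.

A \textbf{geometric action} has smooth varieties $Y(-N),\dots,Y(N)$ and kernels
\[
\sE^{(r)}(\lambda)\in D(Y(\lambda-r)\times Y(\lambda+r)),\qquad
\sF^{(r)}(\lambda)\in D(Y(\lambda+r)\times Y(\lambda-r)),
\]
equal to $\sO_\Delta$ for $r=0$. It also has flat deformations
$\tilde Y(\lambda)\to\mathbb{A}^1$ of the $Y(\lambda)$, equivariant for the
weight two action on the base. The axioms are as follows.

\begin{enumerate}
\item[(G1)] Hom spaces in $D(Y(\lambda))$ are finite dimensional, and
$\End(\sO_{Y(\lambda)})=\kk\cdot I$.
\item[(G2)] The right and left adjoints of $\sE^{(r)}(\lambda)$ are
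$\sF^{(r)}(\lambda)\la r\lambda\ra$ and $\sF^{(r)}(\lambda)\la-r\lambda\ra$.
\item[(G3)] $\sH^*(\sE\sE^{(r)})\cong[r+1]\sE^{(r+1)}$.
\item[(G4)] For $n\ge0$ we have $\sF\sE\one_{-n}\cong\sE\sF\one_{-n}\oplus\sP$
and $\sE\sF\one_n\cong\sF\sE\one_n\oplus\sP'$, with
$\sH^*(\sP)\cong[n]\one_{-n}$ and $\sH^*(\sP')\cong[n]\one_n$.
\item[(G5)] If $i_{12}$ and $i_{23}$ are the inclusions of products induced by
$Y(\lambda)\subset\tilde Y(\lambda)$, then
\[
\sH^*\bigl(i_{23*}\sE(\lambda+1)*i_{12*}\sE(\lambda-1)\bigr)\cong
\sE^{(2)}(\lambda)[-1]\{1\}\oplus\sE^{(2)}(\lambda)[2]\{-3\}.
\]
\item[(G6)] The kernels $\sE^{(r)}(\lambda)$ and $\sF^{(r)}(\lambda)$ are
sheaves.
\end{enumerate}
The definition in \cite{CKL} has one more axiom, on the supports of the
$\sE^{(r)}$. We do not assume it.

\subsection{The main theorem}

Even and odd weights do not interact, so an action is a disjoint union of two
actions, for which all choices are independent. As in
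\cite[Section 5.2.1]{CKL}, we assume that only one parity occurs. We take $N$
minimal such that $Y(\lambda)$ is empty for $|\lambda|>N$. A \emph{weight} is
one of $-N,-N+2,\dots,N$, and it is \emph{interior} if it is not $\pm N$.

Put $Z(\lambda)=\End^2(\one_\lambda)$ and call its elements \emph{classes}. A
class $z\in Z(\lambda)$ acts on every product $A\one_\lambda B$, and we write
$z$ for this endomorphism too. For $\lambda\le0$, call $z$ \emph{transient} if
it acts on $\one_\lambda\sE$ as some element of $Z(\lambda-2)$ does. For
$\lambda\ge0$ use $\sE\one_\lambda$ and $Z(\lambda+2)$ instead. (Corollary
\ref{cor:tr} shows that the two definitions agree for $\lambda=0$.) The
transient classes form a subspace $V(\lambda)^{tr}$. It is all of $Z(\lambda)$
if $\lambda=\pm N$, and it is zero if $Y(\lambda)$ is empty.

\begin{Theorem}[{\cite[Theorem 2.5]{CKL}}]\label{th:main}
For every geometric action there are morphisms $\iota,\pi,\eta,\varepsilon,X,T$
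which make the categories $D(Y(\lambda))$, and the functors with kernels
$\sE^{(r)}(\lambda)$ and $\sF^{(r)}(\lambda)$, into a strong action. The
morphisms $\iota,\pi,\eta,\varepsilon$ are unique up to nonzero scalars. The
choices of $(X,T)$ are parametrized by
\[
V(-1)^{tr}\times V(-2)^{tr}\times\kk^\times\cong
V(1)^{tr}\times V(2)^{tr}\times\kk^\times.
\]
\end{Theorem}

The parametrization is a bijection for $N\ge2$. For $N\le1$ there is no $T$,
and the factor $\kk^\times$ is redundant.

\section{Formality from Lefschetz classes}

From now on we fix a geometric action. We suppress the twists $\{\cdot\}$ when
we write maps between cohomology sheaves. By (G6), the kernels $\sE^{(r)}$ have
no endomorphisms of negative degree.

\subsection{Preliminaries}

Let $A$ and $B$ be products of shifts of $\sE^{(r)}$'s and $\sF^{(r)}$'s, and
let $A_R$ be the right adjoint of $A$. Then
$\Hom(A,B)\cong\Hom(\sO,\Delta^!(A_RB))$ is finite dimensional by (G1). Since
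idempotents split in our derived categories, sums and summands of such products
have the Krull--Schmidt property. Their split Grothendieck group is therefore a
free $\mathbb{Z}[q,q^{-1}]$-module which detects isomorphism. In particular we
may cancel factors such as $[r]!$ from isomorphisms.

\begin{Lemma}\label{lem:outer}
Let $z\in\End^d(\one_\lambda)$ with $d>0$ even. The action of $z$ on kernels
with source $\lambda$ commutes with all morphisms and is zero on cohomology
sheaves. The same holds for kernels with target $\lambda$.
\end{Lemma}

\begin{proof}
The first claim is the functoriality of convolution. Applied to
$\tau_{\le i}A\to A$, it shows that $z:\sH^i(A)\to\sH^{i+d}(A)$ factors through
$\sH^{i+d}(\tau_{\le i}A)=0$.
\end{proof}

We call a degree two endomorphism of a kernel \emph{outer} if it is the sum of a
class at the source and a class at the target.

\begin{Lemma}\label{lem:nonzero}
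If $\lambda$ and $\lambda+2r$ are weights, then $\sE^{(r)}\one_\lambda\ne0$.
\end{Lemma}

\begin{proof}
Forget equivariance. The kernels $\sE$ and $\sF$ induce operators $e$ and $f$ on
$\bigoplus_\lambda K_0(Y(\lambda))\otimes\mathbb{Q}$, and a summand of this
space is nonzero exactly when $Y(\lambda)$ is nonempty. By (G4), $e$ and
$(-1)^{N-1}f$ define a representation of $\slt$ with these weight spaces. Its
weights are bounded, so it is a sum of finite-dimensional irreducibles, and one
of them has highest weight $N$. Hence $e^r\ne0$ in weight $\lambda$. By (G3),
$\sE^{(r)}$ acts as $\pm e^r/r!$.
\end{proof}

\subsection{Lefschetz classes}

Suppose that $\sH^*(A)\cong[r+1]S$ for a sheaf $S$, and let
$\iota:S\la r\ra\to A$ and $\pi:A\to S\la-r\ra$ be the truncation maps. We say
that $x\in\End^2(A)$ is \emph{Lefschetz on $A$} if it induces isomorphisms
$\sH^i(A)\to\sH^{i+2}(A)$ for $i=-r,-r+2,\dots,r-2$. In that case
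\begin{equation}\label{eq:split}
\textstyle\bigoplus_{j=0}^r x^j\circ\iota:[r+1]S\to A
\quad\text{and}\quad
\bigoplus_{j=0}^r\pi\circ x^j:A\to[r+1]S
\end{equation}
are isomorphisms, because they are so on cohomology. Adding an outer
endomorphism to $x$ does not affect the Lefschetz property.

A \emph{Lefschetz class} is an element of $Z(\mu)$ which is Lefschetz on
$\sE\one_\mu\sE$. For $\mu=\pm N$ this is no condition.

Complete a class $\theta\in Z(\mu)$ to a triangle
$K\to\one_\mu\xrightarrow{\theta}\one_\mu\la2\ra$. For a product
$M=A\one_\mu B$ we get exact sequences
\begin{equation}\label{eq:les}
0\to\coker\bigl(\sH^{i-1}M\xrightarrow{\theta}\sH^{i+1}M\bigr)\to\sH^i(AKB)\to
\ker\bigl(\sH^{i}M\xrightarrow{\theta}\sH^{i+2}M\bigr)\to0.
\end{equation}
The next lemma is our only use of the deformations.

\begin{Lemma}\label{lem:theta}
Every $Z(\mu)$ contains a Lefschetz class.
\end{Lemma}

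\begin{proof}
Let $j:Y(\mu)\times Y(\mu)\to Y(\mu)\times\tilde Y(\mu)$ be the inclusion, let
$\Gamma=j_*\sO_\Delta$, and let $\Gamma'$ be the transpose of $\Gamma$. Then
$i_{12*}\sE=\Gamma\sE$ and $i_{23*}\sE=\sE\Gamma'$. So the convolution in (G5)
is $\sE K\sE$ with $K=\Gamma'\Gamma=j^*j_*\sO_\Delta$. The image of $j$ is cut
out by the coordinate on $\mathbb{A}^1$, which is a nonzerodivisor. Hence the
cohomology of $K$ is $\sO_\Delta$ in degree $0$ and $\sO_\Delta\{-2\}$ in degree
$-1$, and truncation gives a triangle
$K\to\one_\mu\xrightarrow{\theta}\one_\mu\la2\ra$. By (G5), $\sE K\sE$ has no
cohomology in degrees $-1$ and $0$. By \eqref{eq:les},
$\theta:\sH^{-1}(\sE\sE)\to\sH^1(\sE\sE)$ is an isomorphism.
\end{proof}

\subsection{Formality of $\sE*\sE^{(r)}$}

\begin{Proposition}\label{prop:EE}
We have $\sE^{(a)}\sE^{(b)}\cong\qbin{a+b}{a}\sE^{(a+b)}$. Every Lefschetz class
$\theta\in Z(\mu)$ is Lefschetz on $\sE\one_\mu\sE^{(r)}$ and on
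$\sE^{(r)}\one_\mu\sE$, for all $r$.
\end{Proposition}

\begin{proof}
We prove the second statement by induction on $r$, for all $\mu$ at once. It is
clear for $r\le1$, so let $r\ge2$. The earlier cases, with Lemma \ref{lem:theta}
and \eqref{eq:split}, give $\sE^m\cong[m]!\,\sE^{(m)}$ for $m\le r$.
Cancellation then gives the first statement for $a+b\le r$, and also
$\sE^{(r)}\sE\cong\sE\sE^{(r)}$.

Let $K$ be as in \eqref{eq:les} and put $C=\sE K\sE^{(r)}$, so that
$[r]C\cong(\sE K\sE^{(r-1)})\sE$. By induction and \eqref{eq:les}, the
cohomology of $\sE K\sE^{(r-1)}$ consists of a copy of $\sE^{(r)}$ in each of
the degrees $r-1$ and $-r$. So, up to twists, $[r]C$ is an extension of the
shifted complexes $\sE^{(r)}\sE\la1-r\ra$ and $\sE^{(r)}\sE\la r\ra$. The first
has cohomology only in odd degrees $\ge-1$, and the second only in even degrees
$\le0$. Both $C\la r-1\ra$ and $C\la1-r\ra$ are summands of $[r]C$. Therefore,
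for $i\equiv r\pmod2$,
\[
\sH^i(C)=0\ \text{ if }i<r-2,\qquad\sH^{i+1}(C)=0\ \text{ if }i>-r.
\]
By \eqref{eq:les}, the map
$\theta:\sH^i(\sE\sE^{(r)})\to\sH^{i+2}(\sE\sE^{(r)})$ is injective in the first
case and surjective in the second. Since $r\ge2$, at least one case applies to
each $i$. For $-r\le i\le r-2$ this map is an element of the finite-dimensional
algebra $\End(\sE^{(r+1)})$, so it is invertible. The same argument, with all
products reversed, applies to $\sE^{(r)}\one_\mu\sE$.
\end{proof}

In particular (G3) also holds for $\sE^{(r)}\sE$. So if we transpose all kernels
and replace $Y(\lambda)$ by $Y(-\lambda)$, we get another geometric action. This
operation reverses products, exchanges left and right adjoints, and negates
weights. We refer to it as \emph{symmetry}.

\subsection{Formality of the commutator}

For $n\ge0$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom\bigl(\one_{-n},\sE^{(k)}\sF^{(k)}\one_{-n}\la m\ra\bigr)\cong
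\End^{m-k(n+k)}(\one_{-n}\sE^{(k)}).
\end{equation}

\begin{Proposition}\label{prop:FE}
Let $\lambda=-n\le0$ be a weight. Let $x\in\End^2(\sE\one_\lambda)$ be the sum
of a Lefschetz class in $Z(\lambda+2)$ and any class in $Z(\lambda)$. Then the
maps
\[
\eta_j=(Ix^j)\circ\eta:\one_\lambda\la n-1-2j\ra\to
\sF\sE\one_\lambda\cong\sE\sF\one_\lambda\oplus\sP\qquad(0\le j<n)
\]
land in $\sP$, and their sum is an isomorphism $[n]\one_\lambda\to\sP$.
\end{Proposition}

\begin{proof}
By \eqref{eq:adj}, the component of $\eta_j$ in $\sE\sF$ lies in
$\End^{2j-2n}(\one_\lambda\sE)=0$. It remains to show that each $\eta_j$ is an
isomorphism on $\sH^{2j+1-n}$. By (G1), the map which it induces there is a
scalar.

Suppose that $j$ is the first index for which this scalar is zero. Then $\eta_j$
factors through $\tau_{<2j+1-n}\sP$. The maps $\eta_0,\dots,\eta_{j-1}$ identify
this truncation with a sum of shifts of $\one_\lambda$. Hence
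$\eta_j=\sum_{i<j}\eta_i\circ c_i$ with $c_i\in\End^{2(j-i)}(\one_\lambda)$. By
adjunction, this says that
\[
x^j=\sum_{i<j}c_i\,x^i\quad\text{on }\sE\one_\lambda.
\]
By Lemma \ref{lem:outer}, $x^j$ is then zero on the cohomology of
$\sE^{(j)}\sE\one_\lambda$. But by Proposition \ref{prop:EE} it maps the lowest
cohomology sheaf, $\sE^{(j+1)}\one_\lambda$, isomorphically to the highest. This
sheaf is nonzero by Lemma \ref{lem:nonzero}, since $\lambda+2(j+1)\le n$. This
is a contradiction.
\end{proof}

By symmetry, $\sP'\cong[n]\one_n$ as well.

\subsection{Endomorphisms of degree zero and two}

\begin{Proposition}\label{prop:End}
Let $\lambda$ and $\nu=\lambda+2r$ be weights, with $r\ge1$.
\begin{enumerate}
\item[(i)] $\End^0(\sE^{(r)}\one_\lambda)=\kk\cdot I$.
\item[(ii)] Suppose $\lambda+\nu\le0$. Then $Z(\lambda)$ embeds in
$\End^2(\sE^{(r)}\one_\lambda)$. If $\nu$ is interior, any Lefschetz class in
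$Z(\nu)$ spans a complement. Otherwise the embedding is onto.
\item[(iii)] If $\lambda+\nu\ge0$, the same holds with the roles of the source
$\lambda$ and the target $\nu$ exchanged.
\end{enumerate}
In particular, every degree two endomorphism of $\sE^{(r)}\one_\lambda$ is
outer.
\end{Proposition}

\begin{proof}
By symmetry we may assume that $\lambda+\nu\le0$, that is, $n:=-\lambda\ge r$.
By Propositions \ref{prop:EE} and \ref{prop:FE}, and by taking adjoints, the
commutator and divided power relations of quantum $\slt$ hold in the split
Grothendieck group. So does their standard consequence \cite[23.1.3]{Lu}
\begin{equation}\label{eq:lusztig}
\sF^{(r)}\sE^{(r)}\one_{-n}\cong
\bigoplus_{k=0}^r\qbin{n}{r-k}\sE^{(k)}\sF^{(k)}\one_{-n}.
\end{equation}
The shifts which occur in $\qbin{n}{r-k}$ are $(r-k)(n-r+k)-2i$, with
multiplicity $\dim H^{2i}(\mathbb{G}(r-k,n))$ in the usual grading. Apply
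$\Hom(\one_{-n},\,\cdot\,\la r(r-n)+d\ra)$ to \eqref{eq:lusztig} and use
\eqref{eq:adj}. We obtain
\[
\End^d(\sE^{(r)}\one_\lambda)\cong\bigoplus_{k=0}^r\bigoplus_{i\ge0}
\End^{d-2i-2k(n-r+k)}(\one_\lambda\sE^{(k)})\otimes H^{2i}(\mathbb{G}(r-k,n)).
\]
Terms of negative degree vanish. For $d=0$ only the term $k=i=0$ remains, which
proves (i) for all weights.

For $d=2$ the term $k=i=0$ is $Z(\lambda)$, and there is at most one other. If
$r<n$, it is the term $(k,i)=(0,1)$, which is a line. If $r=n$, it is the term
$(k,i)=(1,0)$, which by (i) is a line for $n<N$ and zero for $n=N$. So the
dimension is $\dim Z(\lambda)+1$ if $\nu$ is interior, and $\dim Z(\lambda)$
otherwise.

The space $Z(\lambda)$ acts faithfully on $\sE^{(r)}\one_\lambda$, because a
shift of $\one_\lambda$ is a summand of \eqref{eq:lusztig}. If $\nu$ is
interior, then on the cohomology of $\sE\one_\nu\sE^{(r)}$ a Lefschetz class in
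$Z(\nu)$ is nonzero, while $Z(\lambda)$ acts by zero. This proves (ii).
\end{proof}

\begin{Corollary}\label{cor:tr}
Let $\mu$ be interior and let $\theta\in Z(\mu)$ be a Lefschetz class. Then
$Z(\mu)=V(\mu)^{tr}\oplus\kk\theta$, and a class in $Z(\mu)$ is transient if and
only if it is not Lefschetz.
\end{Corollary}

\begin{proof}
The decomposition is the case $r=1$ of the proposition. A transient class is
outer on $\sE\one_\mu\sE$ by definition, so it is zero on cohomology.
\end{proof}

\section{The nil affine Hecke relations}

\subsection{The trace of a Lefschetz class}

Let $\mu$ be interior and let $\theta\in Z(\mu)$ be a Lefschetz class. The
isomorphism
\[
(\iota,\theta\circ\iota):\sE^{(2)}\la1\ra\oplus\sE^{(2)}\la-1\ra\to
\sE\one_\mu\sE
\]
turns endomorphisms of $\sE\one_\mu\sE$ into $2\times2$ matrices. By Proposition
\ref{prop:End}, the outer endomorphisms are exactly the scalar matrices with
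entry in $\End^2(\sE^{(2)})$, and we identify them with their entries. Define
$a$, $b$ and $T=T_\theta$ by
\[
\theta=\begin{pmatrix}0&b\\1&a\end{pmatrix},\qquad
T=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\]
and put $\Tr\theta=a\in\End^2(\sE^{(2)})$. The element $a$ is outer, hence
central. For degree reasons $T$ spans $\End^{-2}(\sE\one_\mu\sE)$. Multiplying
matrices gives
\begin{gather}
T^2=0,\qquad T\theta+\theta T=I+aT,\qquad T\theta T=T,\label{eq:T}\\
\theta^2-a\theta=\begin{pmatrix}b&0\\0&b\end{pmatrix}.\label{eq:CH}
\end{gather}

\subsection{Solving the recursion}

Let $\mu$ and $\mu+2$ be interior, and consider
$\sE^3=\sE\one_{\mu+2}\sE\one_\mu\sE\cong[3]!\,\sE^{(3)}\ne0$. For
$f\in\End^6(\sE^3)$ let $\int f:\sH^{-3}(\sE^3)\to\sH^3(\sE^3)$ be the induced
map. Classes at different weights commute, and $\int$ vanishes on any product
with a factor which is outer on $\sE^3$.

If $\alpha\in Z(\mu+2)$ and $\beta\in Z(\mu)$ are Lefschetz classes, then
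\begin{equation}\label{eq:int}
\int\alpha^2\beta\ne0,\qquad
\int\alpha^2\beta=\int\alpha\beta\Tr\alpha,\qquad
\int\alpha\beta^2=\int\alpha\beta\Tr\beta.
\end{equation}
To see this, use $(\iota,\beta\circ\iota)$ to write
$\sE^3\cong\sE\sE^{(2)}\la1\ra\oplus\sE\sE^{(2)}\la-1\ra$. Then $\sH^{-3}$ is
the lowest cohomology of the first summand, and $\sH^3$ is the highest
cohomology of the second. By Proposition \ref{prop:EE}, $\alpha^2$ maps the
lowest cohomology of the first summand isomorphically to its highest, and
$\beta$ identifies the first summand with the second. This proves the first
claim. By \eqref{eq:CH}, $\alpha(\beta^2-\beta\Tr\beta)$ preserves each summand,
which proves the third. The second follows from the third by symmetry.

\begin{Lemma}\label{lem:three}
Let $\mu\le0$ and $\mu+2$ be interior. Let $\alpha\in Z(\mu+2)$ be a Lefschetz
class, and suppose that $\Tr\alpha=w+\beta$ with $w\in Z(\mu+4)$ and
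$\beta\in Z(\mu)$. Then $\beta$ is a Lefschetz class, and $\Tr\beta=\alpha+u$
for some $u\in Z(\mu-2)$.
\end{Lemma}

\begin{proof}
Take any Lefschetz class $\theta\in Z(\mu)$. By \eqref{eq:int},
$\int\alpha\theta\beta=\int\alpha^2\theta\ne0$. So $\beta$ is not outer on
$\sE^3$. Hence it is not transient, and it is Lefschetz by Corollary
\ref{cor:tr}. By Proposition \ref{prop:End}, $\Tr\beta=\kappa\alpha+u$ with
$\kappa\in\kk$ and $u\in Z(\mu-2)$. Now \eqref{eq:int} gives
\[
0\ne\int\alpha^2\beta=\int\alpha\beta^2=\kappa\int\alpha^2\beta,
\]
so $\kappa=1$.
\end{proof}

\begin{Proposition}\label{prop:hecke}
There are morphisms $X$ and $T$ which satisfy \textup{(S5)}.
\end{Proposition}

\begin{proof}
If $N\le1$ there is nothing to check, so let $N\ge2$. Let $\mu_0$ be whichever
of $0$ and $-1$ is a weight, and choose a Lefschetz class $\vartheta(\mu_0)$.
Its trace is outer, so it can be written as
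$\vartheta(\mu_0-2)+\vartheta(\mu_0+2)$. Apply Lemma \ref{lem:three} at
$\mu=\mu_0-2,\mu_0-4,\dots$, each time taking $\vartheta(\mu-2)=u$. Apply its
symmetric version at $\mu=\mu_0+2,\mu_0+4,\dots$. This gives classes
$\vartheta(\mu)\in Z(\mu)$ for all weights, which are Lefschetz and satisfy
\eqref{eq:rec} at every interior weight. Put
\[
X(\lambda)=\vartheta(\lambda-1)-\vartheta(\lambda+1),\qquad
T(\mu)=T_{\vartheta(\mu)}.
\]
Relation (a) is part of \eqref{eq:T}. On $\sE\one_\mu\sE$, with
$\theta=\vartheta(\mu)$, we have $XI=\theta-\vartheta(\mu+2)$ and
$IX=\vartheta(\mu-2)-\theta$. So both expressions in (c) are equal to
\[
\theta T+T\theta-\bigl(\vartheta(\mu-2)+\vartheta(\mu+2)\bigr)T,
\]
which is $I$ by \eqref{eq:rec} and \eqref{eq:T}.

For (b), let $w,\alpha,\beta,u$ be the classes $\vartheta$ at the four weights
of $\sE^3$, from left to right. Let $T_1=TI$ and $T_2=IT$, so that $T_1$
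commutes with $w,\beta,u$ and $T_2$ commutes with $w,\alpha,u$. Let
$\iota:\sE^{(3)}\la3\ra\to\sE^3$ be the lowest summand, which $T_1$ and $T_2$
kill for degree reasons. An endomorphism of $\sE^3$ of degree $-6$ has only one
component, a scalar from the highest summand to the lowest. Since
$\int\alpha^2\beta\ne0$, it is determined by its composite with
$\alpha^2\beta\iota$. By \eqref{eq:T}, $Tv=0$ implies $T\theta v=v$ and
$T\theta^2v=(\Tr\theta)v$. Therefore
\begin{align*}
T_2T_1T_2\,\alpha^2\beta\iota&=T_2T_1\,\alpha^2\iota
=T_2(\beta+w)\iota=\iota,\\
T_1T_2T_1\,\alpha^2\beta\iota&=T_1T_2(\beta+w)\beta\iota
=T_1(\alpha+u+w)\iota=\iota.\qedhere
\end{align*}
\end{proof}

\subsection{The isomorphisms induced by $X$ and $T$}

Take for $\iota$ and $\pi$ the truncation maps, and for $\eta$ and $\varepsilon$
the units and counits given by (G2).

\begin{Proposition}\label{prop:iso}
Any $X$ and $T$ which satisfy \textup{(S5)} also satisfy \textup{(S3)} and
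\textup{(S4)}.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:End}, $X(\lambda)=z+z'$ with $z\in Z(\lambda-1)$ and
$z'\in Z(\lambda+1)$. Both are Lefschetz classes. Indeed, if $z$ were not, then
$\lambda-1$ would be interior and $z$ transient, so $XI$ would be outer on
$\sE\one_{\lambda-1}\sE\ne0$. Relations (a) and (c) would then give
$T=T\circ(XI)\circ T=0$, which contradicts (c). The argument for $z'$ is the
same. So (S3) follows from Proposition \ref{prop:EE} and \eqref{eq:split}.

Let $\lambda=-n\le0$. By Proposition \ref{prop:FE}, the maps $(IX^j)\circ\eta$
give an isomorphism onto the summand $\sP$ of $\sF\sE\one_\lambda$. By its
definition, $\sigma$ is the image of $T(\lambda)$ under the adjunction
isomorphism
\[
\End^{-2}(\sE\one_\lambda\sE)\cong\Hom(\sE\sF\one_\lambda,\sF\sE\one_\lambda).
\]
If $\sE\one_\lambda\sE\ne0$, the left side is a line and $T(\lambda)\ne0$ by
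(c). So in all cases $\sigma$ spans the right side. That space contains the
inclusion of the summand $\sE\sF\one_\lambda$, and so $\sigma$ is a nonzero
multiple of this inclusion. This proves the first half of (S4). The second half
follows by symmetry, which preserves (S5) once $X$ is replaced by $-X$.
\end{proof}

Axioms (S1) and (S2) are given by (G1) and (G2), and (S6) follows from (G1),
(G6) and Proposition \ref{prop:End}. So we have a strong action. Each of
$\iota$, $\pi$ (by truncation) and $\eta$, $\varepsilon$ (by adjunction) lies in
a space isomorphic to some $\End^0(\sE^{(r)})=\kk\cdot I$, so it is unique up to
a nonzero scalar. This proves Theorem \ref{th:main} except for the
parametrization.

\begin{Remark}
One can also write the maps in (S4) in the opposite direction, using counits, as
\cite{R} does for positive weights. These maps are isomorphisms too. In weight
$-n$, one-dimensionality shows as above that $\sigma'$ is a nonzero multiple of
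the projection onto $\sE\sF$. For $n>0$ it also shows that $\varepsilon$ is a
nonzero multiple of the projection onto the highest cohomology of $\sP$. Thus
$\varepsilon\circ(IX^i)\circ\eta_j$ is zero for $i+j<n-1$ and invertible for
$i+j=n-1$, and the claim follows by triangularity. Weight $n$ follows by
symmetry.
\end{Remark}

\subsection{The choices of $X$ and $T$}

By Proposition \ref{prop:iso}, it remains to find all solutions of (S5). If
$N=0$ there is nothing to choose. If $N=1$, then $X(0)$ is an arbitrary element
of $\End^2(\sE(0))$, and Proposition \ref{prop:End} identifies this space with
both $V(-1)^{tr}$ and $V(1)^{tr}$. So let $N\ge2$, and let $(X,T)$ be the
solution constructed in Proposition \ref{prop:hecke}.

Let $W$ be the space of families $\delta(\lambda)\in\End^2(\sE(\lambda))$ such
that, for each interior $\mu$,
\begin{equation}\label{eq:W}
\delta(\mu+1)I\ \text{ and }\ I\delta(\mu-1)\ \text{ are equal and outer on }
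\sE\one_\mu\sE.
\end{equation}

\begin{Lemma}\label{lem:all}
The map $(\delta,s)\mapsto(s(X+\delta),s^{-1}T)$ is a bijection from
$W\times\kk^\times$ to the set of solutions of \textup{(S5)}.
\end{Lemma}

\begin{proof}
These pairs are distinct, and they are solutions because outer endomorphisms
commute with $T$. Let $(X',T')$ be any solution. For interior $\mu$ we have
$T'(\mu)=s_\mu^{-1}T(\mu)$ with $s_\mu\in\kk^\times$. On $\sE\one_\mu\sE$ put
$d_1=(X'-s_\mu X)I$ and $d_2=I(X'-s_\mu X)$. Relation (c) gives $d_1T=Td_2$, and
so $Td_1T=Td_2T=0$. By Proposition \ref{prop:End} and Corollary \ref{cor:tr},
each $d_i$ is an outer endomorphism plus a multiple of $\vartheta(\mu)$. By
\eqref{eq:T} this multiple is zero. So $d_1$ and $d_2$ are scalar matrices, and
$d_1T=Td_2$ says that $d_1=d_2$.

It remains to see that $s_\mu=s_{\mu+2}$ when both weights are interior. Let $X$
and $X'$ act on the middle factor of $\sE\one_{\mu+2}\sE\one_\mu\sE$. Then
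$X'-s_\mu X$ commutes with $T_2$, since it is outer on the two right factors.
Also $X'-s_{\mu+2}X$ commutes with $T_2$, since it equals an endomorphism of the
left factor. But $X$ does not, since $T_2XT_2=T_2$, which is nonzero by (c).
Hence $s_\mu=s_{\mu+2}$.
\end{proof}

\begin{Lemma}\label{lem:W}
Let $r=1$ if $N$ is odd and $r=2$ if $N$ is even. Then
$V(-r)^{tr}\cong W\cong V(r)^{tr}$.
\end{Lemma}

\begin{proof}
We use the embeddings of Proposition \ref{prop:End}. Let $\delta\in W$ and
$\lambda\le0$, and write $\delta(\lambda)=z+\kappa\vartheta(\lambda+1)$ with
$z\in Z(\lambda-1)$. Outer endomorphisms are zero on cohomology, so
\eqref{eq:W} at $\lambda+1$ gives $\kappa=0$. If $\lambda-1$ is interior,
\eqref{eq:W} there shows that $z$ is transient. Thus
$\delta(\lambda)\in V(\lambda-1)^{tr}$ for $\lambda\le0$, and by symmetry
$\delta(\lambda)\in V(\lambda+1)^{tr}$ for $\lambda\ge0$.

Next let $\mu<0$ be interior and let $z\in V(\mu)^{tr}$. By definition some
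$z'\in Z(\mu-2)$ acts as $z$ on $\one_\mu\sE$. This $z'$ is transient, because
on $\sE\one_{\mu-2}\sE$ it equals the outer endomorphism $z$. It is the only
element of $Z(\mu-2)$ which acts as $z$ on $\sE\one_\mu\sE$, because $Z(\mu-2)$
embeds in $\End^2(\sE^{(2)}\one_{\mu-2})$. So for every
$\delta(\mu+1)\in V(\mu)^{tr}$ there is exactly one
$\delta(\mu-1)\in V(\mu-2)^{tr}$ which satisfies \eqref{eq:W}. The symmetric
statement holds for $\mu>0$.

Hence an element of $W$ amounts to its middle terms. These are $\delta(0)$ if
$N$ is odd, and $\delta(\pm1)$, subject to \eqref{eq:W} at $\mu=0$, if $N$ is
even. In both cases
\[
W\cong V(-r)^{tr}\cap V(r)^{tr}\subset\End^2(\sE^{(r)}(0)).
\]

Finally, these two subspaces coincide. If $r=N$, each is the whole space. If
$r<N$, take $z\in V(-r)^{tr}$ and write $z=z'+\kappa\vartheta(-r)$ on
$\sE^{(r)}(0)$, with $z'\in Z(r)$. On $\sE^{(r)}\one_{-r}\sE$ both $z$ and $z'$
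are outer, so $\kappa=0$ by Proposition \ref{prop:EE}. Then $z'=z$ is outer on
$\sE\one_r\sE^{(r)}$. By the same proposition $z'$ is not a Lefschetz class, so
it is transient. This gives one inclusion, and symmetry gives the other.
\end{proof}

The spaces $V(\lambda)^{tr}$ of the other parity are zero, so Lemmas
\ref{lem:all} and \ref{lem:W} complete the proof of Theorem \ref{th:main}.

\end{document}
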